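\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\WF}{\mathrm{W}(F)}
\newcommand{\IF}{\mathrm{I}(F)}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cb}{\overline{c}}

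\begin{document}

\title{The Chow--Witt ring of $\BGL_n$ from a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wendt's description of the total Chow--Witt ring of $\BGL_n$. The Witt-sheaf cohomology is read off from the localization sequence by means of two symmetries of vector bundles, scalar multiplication and duality. When the twist is treated as one more variable, the mod 2 Chow ring with its Steenrod squares becomes a Koszul complex, and the exactness of this complex accounts for all relations between Bockstein classes. We also correct the lists of generators for the kernels of the integral Bockstein maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The characteristic classes of vector bundles in Chow--Witt theory were determined by Wendt \cite{wendt}, building on his work with Hornbostel on symplectic and special linear groups \cite{hw}. The answer has the same shape as the integral cohomology of $\mathrm{BO}(n)$, described by Brown \cite{brown} and, for twisted coefficients, by \v Cadek \cite{cadek}. This paper gives a direct proof of Wendt's main theorem which needs no previous computation for special linear groups, projective spaces or real Grassmannians in $\bI$-cohomology or integral cohomology.

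\subsection{The result for infinite Grassmannians}
Let $\gamma_n$ be the universal bundle on $\BGL_n$, with Chern classes $c_i$, Pontryagin classes $p_i$ and Euler class $e_n$. We put $c_0=p_0=1$ and $c_i=0$ for $i>n$, and write $\cb_i$ for the image of $c_i$ in $\Ch=\CH/2$. Up to squares there are two line bundles $\sL$ on $\BGL_n$, namely $\sO$ and $\det\gamma_n^\vee$. Summing over both gives rings graded by $\mathbb{Z}\oplus\mathbb{Z}/2$, in which $p_i$ has degree $(2i,0)$ and $e_n$ has degree $(n,1)$. The Bockstein maps are denoted by
\[
\beta_\sL\colon\Ch^q(\BGL_n)\to\HH^{q+1}(\BGL_n,\bI^{q+1}(\sL)),
\]
and $\partial_\sL$ is the composite of $\beta_\sL$ with $\CH^q\to\Ch^q$.

Put $m=\lfloor(n-1)/2\rfloor$. For $J\subseteq\{1,\dots,m\}$ set
\[
p_J=\prod_{j\in J}p_{2j},\qquad
\beta_J=\beta_\sO\Bigl(\prod_{j\in J}\cb_{2j}\Bigr),\qquad
\tau_J=\beta_{\det\gamma_n^\vee}\Bigl(\prod_{j\in J}\cb_{2j}\Bigr).
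\]
Then $\beta_\emptyset=0$, and $\beta_J$, $\tau_J$ have degrees $(d,0)$, $(d,1)$ with $d=1+2\sum_{j\in J}j$. For $M\subseteq\{1,\dots,n\}$ and $\epsilon\in\{0,1\}$ set
\[
c_M=\prod_{i\in M}c_i,\qquad
s_M^\epsilon=(|M|+\epsilon)\,c_1c_M+\sum_{i\in M,\ i\text{ even}}c_{i+1}\,c_{M\setminus\{i\}}.
\]
We write $\triangle$ for the symmetric difference of sets. The following is \cite[Theorem 1.1]{wendt}, with part (2) corrected as explained in Remark~\ref{rem:correction}.

\begin{theorem}\label{thm:main}
Let $F$ be a perfect field of characteristic $\neq2$, and let $n\geq1$.
\begin{enumerate}
\item Change of coefficients gives a cartesian square of $\mathbb{Z}\oplus\mathbb{Z}/2$-graded $\mathrm{GW}(F)$-algebras
\[
\xymatrix{
\CHW^\bullet(\BGL_n,\sO\oplus\det\gamma_n^\vee)\ar[r]\ar[d]&\ker\partial_\sO\oplus\ker\partial_{\det\gamma_n^\vee}\ar[d]^{\bmod 2}\\
\HH^\bullet(\BGL_n,\bI^\bullet\oplus\bI^\bullet(\det\gamma_n^\vee))\ar[r]_-\rho&\Ch^\bullet(\BGL_n)^{\oplus2}.
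}
\]
\item Inside $\CH^\bullet(\BGL_n)=\mathbb{Z}[c_1,\dots,c_n]$, the two kernels are the following modules over $\mathbb{Z}[c_1^2,\dots,c_n^2]$, where $M$ ranges over the subsets of $\{1,\dots,n\}$:
\[
\ker\partial_\sO=\langle\,1,\ 2c_M,\ s_M^0\,\rangle,\qquad
\ker\partial_{\det\gamma_n^\vee}=\langle\,c_n,\ 2c_M,\ s_M^1\,\rangle.
\]
The first of them is the subring $\mathbb{Z}[c_i^2,2c_M,s_M^0]$.
\item As a graded-commutative $\WF$-algebra, $\HH^\bullet(\BGL_n,\bI^\bullet\oplus\bI^\bullet(\det\gamma_n^\vee))$ has a presentation with generators $p_2,p_4,\dots,p_{2m}$, $e_n$, $\beta_J$ $(J\neq\emptyset)$ and $\tau_J$, and with the following relations, for $J,J'\subseteq\{1,\dots,m\}$.
\begin{enumerate}
\item $\IF\beta_J=\IF\tau_J=0$.
\item For odd $n$, $e_n=\tau_{\{m\}}$; for $n=1$ this means $e_1=\tau_\emptyset$.
\item Products of Bockstein classes satisfy
\begin{align*}
\beta_J\beta_{J'}&=\sum_{k\in J}\beta_{\{k\}}\,p_{(J\setminus\{k\})\cap J'}\,\beta_{(J\setminus\{k\})\triangle J'},\\
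\beta_J\tau_{J'}&=\sum_{k\in J}\beta_{\{k\}}\,p_{(J\setminus\{k\})\cap J'}\,\tau_{(J\setminus\{k\})\triangle J'},\\
\tau_J\beta_{J'}&=\beta_J\tau_{J'}+\tau_\emptyset\,p_{J\cap J'}\,\beta_{J\triangle J'},\\
\tau_J\tau_{J'}&=\beta_J\beta_{J'}+\tau_\emptyset\,p_{J\cap J'}\,\tau_{J\triangle J'}.
\end{align*}
\end{enumerate}
\item We have $\rho(p_{2i})=\cb_{2i}^2$, $\rho(e_n)=\cb_n$ and $\rho(\beta_\sL(a))=\Sq^2_\sL(a)$. The image of $p_i\in\CHW^{2i}(\BGL_n,\sO)$ in the Chow ring is
\[
(-1)^ic_i^2+2\sum_{j=\max\{0,2i-n\}}^{i-1}(-1)^jc_jc_{2i-j}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correction}
Our references to \cite{wendt} are to the arXiv version of March 2020; we have not compared it with the journal text. In that version the two kernels are given as the rings
\[
\mathbb{Z}[c_i^2,\,2c_{i_1}\cdots c_{i_k},\,c_1c_{2i}+c_{2i+1},\,c_1c_n]
\quad\text{and}\quad
\mathbb{Z}[c_{2i+1},\,2c_{2i_1}\cdots c_{2i_k},\,c_{2i}^2,\,c_n].
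\]
For $n\geq4$ the first ring is too small. Its reduction mod 2 is spanned in degree $4$ by $\cb_1^4$ and $\cb_2^2$, so it misses $c_1c_3=s^0_{\{3\}}\in\ker\partial_\sO$. The second ring contains $1$ and $c_1^2$, whose twisted Steenrod squares $\cb_1$ and $\cb_1^3$ are nonzero. Thus part (2) has to be amended. The other parts are unchanged, with the Pontryagin classes in (3) indexed as in the body of \cite{wendt}.
\end{remark}

\subsection{Two symmetries and a Koszul complex}
From \cite{wendt} we keep the idea of first computing the cokernel of the Bockstein map, which is $\bW$-cohomology, by induction along the localization sequence. There the induction relies on Fasel's results on projective spaces and on Euler classes of odd rank \cite{fasel:ij}, and on the computation for $\mathrm{BSL}_n$ in \cite{hw}. Levine's determination of the same ring \cite[Remark 4.2]{levine} likewise passes through $\mathrm{BSL}_n$, using \cite{ananyevskiy:pb}. We replace these inputs by two symmetries. Scalar multiplication kills every twisted class in odd rank, which makes the restriction map in the odd step an isomorphism onto the untwisted part. Duality shows that in even rank $p_n$ is a unit multiple of $e_n^2$. The scaling argument was used for the Euler class by Ananyevskiy \cite{ananyevskiy:sl} and Levine \cite[Lemma 4.3]{levine}; see \cite{haution} for related results on bundles of odd rank and \cite{levine:aspects} for the Euler class of a dual bundle.

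The larger saving concerns the image of the Bockstein map. In \cite{wendt} one first shows, by a splitting lemma, that $\rho$ is injective on this image; a more general criterion is given in \cite{bw}. One then finds generators for the images of the Steenrod squares and invokes the calculations of \cite{cadek} and \cite{hw}, both to check the four families of relations and to see that there are no others. Here we record the twist by a variable $u$ with $u^2=1$ and put it on the same footing as $\cb_2,\dots,\cb_{2m}$. The two Steenrod squares then form a single Koszul differential, and the four families become one. Exactness of the Koszul complex gives the injectivity of $\rho$ on Bockstein classes, the completeness of the relations, and the kernels in (2). Apart from $u$, the coordinates we use are those familiar from the computation of the $\Sq^1$-cohomology of $\mathrm{BO}(n)$, cf.~\cite[Section 3.2]{hatcher}. The cohomology of $\Sq^2$ also plays a central role in Yang's additive results on Grassmannians, which use Milnor--Witt motives \cite{yang}. We do not discuss the finite Grassmannians, which form the second part of \cite{wendt}.

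\emph{Structure of the paper:} Section~\ref{sec:recall} lists the general facts that we use. Section~\ref{sec:classes} sets up the characteristic classes and rewrites the presentation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proofs}.

\section{Recollection on Chow--Witt theory}\label{sec:recall}

The field $F$ is as in Theorem~\ref{thm:main}, $X$ is a smooth $F$-scheme, and $\sL$ is a line bundle on $X$. Cohomology is taken in the Nisnevich topology. General references are \cite{fasel:memoir}, \cite{morel:book}, \cite{af:euler} and \cite[Section 2]{hw}.

\subsection{Coefficients and products}
We use the sheaves $\KMW_q(\sL)$, $\KM_q$, $\KM_q/2$ and $\bI^q(\sL)\subseteq\bW(\sL)$, with $\bI^q=\bW$ for $q\leq0$. By \cite{morel:puissances} and the Milnor conjecture,
\begin{equation}\label{eq:sheaves}
\bI^q(\sL)/\bI^{q+1}(\sL)=\KM_q/2,\qquad
\KMW_q(\sL)=\bI^q(\sL)\times_{\KM_q/2}\KM_q.
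\end{equation}
The $q$-th cohomology groups of $\KMW_q(\sL)$, $\KM_q$ and $\KM_q/2$ are $\CHW^q(X,\sL)$, $\CH^q(X)$ and $\Ch^q(X)$. The cohomology of each sheaf is computed by a Gersten complex. For a sheaf of index $q$, the term of degree $i$ is the sum of the corresponding groups of index $q-i$ over the residue fields of the points of codimension $i$. In particular, $\HH^i$ does not change if a closed subset of codimension at least $i+2$ is removed. It is also invariant under pullback to a vector bundle or a torsor under a vector bundle.

Multiplication by a unit $t$ on $\sL$ acts on $\bW(\sL)$ as multiplication by $\langle t\rangle$, and twists by squares are canonically trivial. Summing over the twists $\sO$ and $\sL$ therefore gives rings, and change of coefficients is multiplicative. For $\bI$- and $\bW$-cohomology these rings are $\WF$-algebras which are graded-commutative with respect to the cohomological degree.

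\subsection{Bockstein maps and Steenrod squares}
The first formula in \eqref{eq:sheaves} yields an exact sequence
\begin{multline}\label{eq:baer}
\HH^q(X,\bI^q(\sL))\xrightarrow{\rho}\Ch^q(X)\xrightarrow{\beta_\sL}\HH^{q+1}(X,\bI^{q+1}(\sL))\\
\longrightarrow\HH^{q+1}(X,\bW(\sL))\longrightarrow0.
\end{multline}
Indeed, the Gersten complexes of $\bI^q(\sL)$ and $\bW(\sL)$ agree in degrees $\geq q$, and that of $\KM_q/2$ vanishes in degree $q+1$. By \cite[Theorem 1.1]{totaro:witt} and \cite[Theorem 3.4.1]{af:secondary},
\begin{equation}\label{eq:sq}
\rho\beta_\sL(a)=\Sq^2_\sL(a):=\Sq^2(a)+\cb_1(\sL)\,a.
\end{equation}
Here $\Sq^2$ is a natural derivation of $\Ch^\bullet$ which squares classes of degree one \cite{brosnan}.

\subsection{Euler classes and localization}
A vector bundle $E$ of rank $r$ on $X$ has a natural Euler class $e(E)\in\CHW^r(X,\det E^\vee)$. It lifts $c_r(E)$ and is multiplicative in direct sums. If $\pi\colon E^\times\to X$ is the complement of the zero section, there is a long exact sequence
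\begin{multline}\label{eq:gysin}
\cdots\to\HH^{q-r}(X,\bW(\sL\otimes\det E))\xrightarrow{e(E)}\HH^q(X,\bW(\sL))\\
\xrightarrow{\pi^*}\HH^q(E^\times,\bW(\pi^*\sL))\xrightarrow{\delta}\HH^{q-r+1}(X,\bW(\sL\otimes\det E))\to\cdots
\end{multline}
in which $\delta(\pi^*x\cdot y)=\pm x\cdot\delta(y)$. For the trivial line bundle with coordinate $t$, the map $\delta$ on $\HH^0$ is the residue at $t=0$, so that $\delta\langle t\rangle=\pm1$.

\subsection{The cartesian square}
The next statement is the twisted form of a result of Hornbostel and Wendt \cite[Proposition 2.11]{hw}. We include a proof.

\begin{lemma}\label{lem:square}
If $\CH^q(X)$ has no $2$-torsion, then
\[
\CHW^q(X,\sL)\xrightarrow{\ \cong\ }\HH^q(X,\bI^q(\sL))\times_{\Ch^q(X)}\ker\partial_\sL.
\]
\end{lemma}

\begin{proof}
Since $\op{im}\rho=\ker\beta_\sL$, the fiber product is the same if $\ker\partial_\sL$ is replaced by $\CH^q(X)$. By the cohomology sequence of
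\[
0\to\KMW_q(\sL)\to\bI^q(\sL)\oplus\KM_q\to\KM_q/2\to0,
\]
it suffices to show that $\HH^{q-1}(X,\KM_q)\to\HH^{q-1}(X,\KM_q/2)$ is onto. A class in the target is represented by some $f\in\bigoplus_{x\in X^{(q-1)}}F(x)^\times$ with $\op{div}f=2Z$ for a cycle $Z$. By hypothesis $Z=\op{div}g$ for some $g$, and the cocycle $fg^{-2}$ lifts the class.
\end{proof}

\section{Characteristic classes}\label{sec:classes}

\subsection{The classifying space and its localization sequence}
The cohomology of $\BGL_n$ in a given degree is that of the Grassmannian $\op{Gr}(n,l)$ for large $l$, with $\gamma_n$ the tautological subbundle. In particular $\CH^\bullet(\BGL_n)=\mathbb{Z}[c_1,\dots,c_n]$. For $\epsilon\in\mathbb{Z}/2$ put
\[
N_n^{q,\epsilon}=\HH^q(\BGL_n,\bW((\det\gamma_n^\vee)^{\otimes\epsilon})),\qquad N_n=\bigoplus_{q,\epsilon}N_n^{q,\epsilon}.
\]

As in Totaro's treatment of Chow groups \cite{totaro:bg}, an element $x\in N_n^{q,\epsilon}$ is the same as a \emph{characteristic class}: a rule which assigns to every rank $n$ bundle $E$ on a smooth scheme $X$ a class $x(E)\in\HH^q(X,\bW((\det E^\vee)^{\otimes\epsilon}))$, compatibly with pullbacks and with isomorphisms of bundles. To see this, let $X'\subseteq\op{Hom}(E,\sO^l)$ be the open subscheme of fiberwise injective maps. Its complement has codimension $l-n+1$, so $X'\to X$ induces an isomorphism on $\HH^q$ for large $l$. Taking images defines a map $X'\to\op{Gr}(n,l)$ along which $\gamma_n$ pulls back canonically to $E|_{X'}$. A natural rule is therefore determined by its value on $\gamma_n$. Conversely, pulling back $x$ along this map defines a natural rule. Its value on $\gamma_n$ is $x$, as one sees from the section of $X'\to X$ given by $\gamma_n\subseteq\sO^l$.

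Let $\iota^*\colon N_n\to N_{n-1}$ be the restriction, $(\iota^*x)(E)=x(E\oplus\sO)$. Consider
\[
Y=\{(V,v)\in\op{Gr}(n-1,l)\times\mathbb{A}^l: v\notin V\}.
\]
For large $l$ it has the same $\HH^q$ as $\op{Gr}(n-1,l)$. The map $Y\to\gamma_n^\times$ sending $(V,v)$ to $(V\oplus Fv,v)$ is a torsor under a vector bundle, and $\gamma_n$ pulls back to $\gamma_{n-1}\oplus\sO$ on $Y$. Hence \eqref{eq:gysin} for $E=\gamma_n$ reads
\begin{equation}\label{eq:loc}
\cdots\to N_n^{q-n,\epsilon+1}\xrightarrow{e_n}N_n^{q,\epsilon}\xrightarrow{\iota^*}N_{n-1}^{q,\epsilon}\xrightarrow{\delta}N_n^{q-n+1,\epsilon+1}\to\cdots,
\end{equation}
where $e_n=e(\gamma_n)$ and $\BGL_0=\op{Spec}F$.

\subsection{Pontryagin classes}
A symplectic bundle of rank $2r$ has natural Borel classes in $\CHW^{2i}$ for $1\leq i\leq r$. They are characterized by two properties: they are unchanged by adding a trivial symplectic plane, and the top one is the Euler class \cite[Theorem 1.1]{hw}. By definition, $p_i(E)$ is the $i$-th Borel class of the hyperbolic bundle $E\oplus E^\vee$. Thus in $\bW$-cohomology
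\begin{equation}\label{eq:pont}
\iota^*p_i=p_i\quad(i<n),\qquad p_n=\pm\,e(\gamma_n)\,e(\gamma_n^\vee),
\end{equation}
the sign depending on the convention for trivializing $\det(\gamma_n\oplus\gamma_n^\vee)$.

The $i$-th Borel class maps to $c_{2i}$ in the Chow ring. Indeed, $\CH^\bullet(\mathrm{BSp}_{2r})=\mathbb{Z}[c_2,c_4,\dots,c_{2r}]$ by \cite{totaro:bg}, so this can be checked on $\mathrm{BSp}_{2i}$, where the class is the Euler class. Consequently
\begin{equation}\label{eq:pontchow}
p_i\longmapsto c_{2i}(\gamma_n\oplus\gamma_n^\vee)=\sum_{j=0}^{2i}(-1)^jc_jc_{2i-j}.
\end{equation}

\subsection{The twist as a variable}
Fix $n\geq 1$ and put
\[
H=\HH^\bullet(\BGL_n,\bI^\bullet\oplus\bI^\bullet(\det\gamma_n^\vee)),\qquad
A=\mathbb{F}_2[\cb_1,\dots,\cb_n,u]/(u^2-1).
\]
We identify $A$ with $\Ch^\bullet(\BGL_n)^{\oplus2}$ by letting $u$, of degree $(0,1)$, mark the twisted summand. Then $\rho\colon H\to A$ is a ring homomorphism with
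\begin{equation}\label{eq:rho}
\rho(\IF)=0,\qquad\rho(p_{2i})=\cb_{2i}^2,\qquad\rho(e_n)=u\cb_n.
\end{equation}
The two Bockstein maps form one map $\beta\colon A\to H$, and \eqref{eq:baer} becomes
\begin{equation}\label{eq:exact}
H\xrightarrow{\ \rho\ }A\xrightarrow{\ \beta\ }H\longrightarrow N_n\longrightarrow0.
\end{equation}
Connecting maps commute with cup products up to sign, and $2A=0$, so
\begin{equation}\label{eq:linear}
\beta(\rho(h)\,a)=h\,\beta(a)\qquad(h\in H,\ a\in A).
\end{equation}
By \eqref{eq:sq}, $D=\rho\beta$ is the derivation of $A$ given by
\begin{equation}\label{eq:wu}
Du=u\cb_1,\qquad D\cb_j=\cb_1\cb_j+(j+1)\cb_{j+1}.
\end{equation}
The second equation is the Wu formula. It is obtained by applying the derivation $t_i\mapsto t_i^2$ to the $j$-th elementary symmetric function of the Chern roots $t_i$.

\subsection{The presentation in uniform notation}

\begin{definition}\label{def:R}
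Let $R$ be the graded-commutative $\WF$-algebra with generators $P_1,\dots,P_m$, $X_n$, and $B_K$ for $\emptyset\neq K\subseteq\{0,\dots,m\}$, subject to the relations below. The generators $P_i$ and $X_n$ have degrees $(4i,0)$ and $(n,1)$, and $B_K$ has degree $(1+2\sum_{k\in K}k,\,|K\cap\{0\}|)$. With the conventions $B_\emptyset=0$, $P_0=1$ and $P_K=\prod_{k\in K}P_k$, the relations are
\begin{enumerate}
\item[(a)] $\IF B_K=0$;
\item[(b)] $X_n=B_{\{0,m\}}$ if $n$ is odd;
\item[(c)] $B_KB_L=\sum_{k\in K}B_{\{k\}}\,P_{(K\setminus\{k\})\cap L}\,B_{(K\setminus\{k\})\triangle L}$ for all $K,L\subseteq\{0,\dots,m\}$.
\end{enumerate}
\end{definition}

This is the algebra presented in Theorem~\ref{thm:main}(3), with $P_i$, $X_n$, $B_J$ and $B_{J\cup\{0\}}$ standing for $p_{2i}$, $e_n$, $\beta_J$ and $\tau_J$. For $0\notin K$, relation (c) gives the first two product formulas. For $K=J\cup\{0\}$, these formulas show that the terms with $k\in J$ add up to $\beta_J\tau_{J'}$ if $L=J'$, and to $\beta_J\beta_{J'}$ if $L=J'\cup\{0\}$. Adding the term $k=0$ gives the last two formulas.

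Since $2\in\IF$, every generator of odd degree is killed by $2$. Hence $R$ is commutative.

\section{The Chow--Witt ring of \texorpdfstring{$\BGL_n$}{BGLn}: proof of the theorem}\label{sec:proofs}

\subsection{The $\bW$-cohomology}

\begin{lemma}\label{lem:scalar}
If $n$ is odd, then $N_n^{\bullet,1}=0$.
\end{lemma}

\begin{proof}
Let $x\in N_n^{q,1}$, let $E$ be a rank $n$ bundle on $X$, and let $\pi\colon X\times\mathbb{G}_m\to X$ be the projection. Multiplication by the coordinate $t$ of $\mathbb{G}_m$ is an automorphism of $\pi^*E$. It acts on $\bW(\det\pi^*E^\vee)$ by $\langle t^n\rangle=\langle t\rangle$. Since $x$ is compatible with isomorphisms and pullbacks,
\[
\pi^*x(E)=\pi^*x(E)\cdot\langle t\rangle.
\]
Applying the map $\delta$ of \eqref{eq:gysin} for the trivial line bundle gives $0=\pm x(E)$.
\end{proof}

\begin{proposition}\label{prop:witt}
For $n\geq1$, the algebra $N_n$ is polynomial:
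\[
N_n=\begin{cases}\WF[p_2,p_4,\dots,p_{2m}]&n\text{ odd},\\
\WF[p_2,p_4,\dots,p_{2m},e_n]&n\text{ even}.\end{cases}
\]
\end{proposition}

\begin{proof}
We use induction on $n$. Let $n$ be odd. By Lemma~\ref{lem:scalar} and \eqref{eq:loc} with $\epsilon=0$, restriction is an isomorphism
\[
\iota^*\colon N_n=N_n^{\bullet,0}\xrightarrow{\ \cong\ }N_{n-1}^{\bullet,0}.
\]
For $n=1$ the target is $\WF$, as required. For $n\geq3$ the target is, by induction, $\WF[p_2,\dots,p_{n-3},e_{n-1}^2]$, and $N_{n-1}^{n-1,1}$ is free of rank one on $e_{n-1}$. Replacing a bundle by its dual defines a $\WF$-linear involution on characteristic classes which preserves degrees. It must take the generator $e_{n-1}$ to a generator, so $e(\gamma_{n-1}^\vee)=\lambda e_{n-1}$ with $\lambda\in\WF^\times$. By \eqref{eq:pont}, $\iota^*$ sends $p_2,\dots,p_{n-1}$ to the polynomial generators $p_2,\dots,p_{n-3},\pm\lambda e_{n-1}^2$. This proves the odd case.

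Let $n$ be even; here we argue as in \cite{wendt}. By induction $N_{n-1}$ is polynomial on $p_2,\dots,p_{n-2}$, so $\iota^*$ is onto and \eqref{eq:loc} becomes
\[
0\to N_n\xrightarrow{e_n}N_n\xrightarrow{\iota^*}\WF[p_2,\dots,p_{n-2}]\to0.
\]
By induction on the degree, the monomials in $p_2,\dots,p_{n-2},e_n$ form a $\WF$-basis of $N_n$.
\end{proof}

\subsection{The Koszul complex}
We choose new coordinates on $A$:
\[
x_0=u,\qquad x_k=\cb_{2k}\quad(1\leq k\leq m),\qquad y_k=Dx_k\quad(0\leq k\leq m).
\]
If $n$ is even we add $z=u\cb_n$; if $n$ is odd, $z$ is to be omitted throughout. By \eqref{eq:wu}, this substitution has the inverse
\[
\cb_1=x_0y_0,\qquad\cb_{2k+1}=y_k+x_0y_0x_k\quad(1\leq k\leq m),\qquad\cb_n=x_0z\quad(n\text{ even}).
\]
Therefore $A=\mathbb{F}_2[x_0,\dots,x_m,y_0,\dots,y_m,z]/(x_0^2-1)$. This is a free module over the polynomial ring
\[
S=\mathbb{F}_2[x_1^2,\dots,x_m^2,y_0,\dots,y_m,z],
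\]
with basis $x_K=\prod_{k\in K}x_k$ for $K\subseteq\{0,\dots,m\}$.

\begin{lemma}\label{lem:koszul}
We have $\ker\beta=\ker D=S+DA$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, \eqref{eq:exact} and $D=\rho\beta$,
\[
S+DA\subseteq\rho(H)=\ker\beta\subseteq\ker D.
\]
In particular the derivation $D$ is $S$-linear. On the basis it is given by
\begin{equation}\label{eq:koszul}
Dx_K=\sum_{k\in K}y_k\,x_{K\setminus\{k\}}.
\end{equation}
So $(A,D)$, graded by $|K|$, is the Koszul complex of the regular sequence $y_0,\dots,y_m$ in $S$. It is exact in positive degrees, and its term of degree zero is $S$. Hence $\ker D\subseteq S+DA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (1) follows from Lemma~\ref{lem:square}, because Grassmannians have torsion-free Chow groups and change of coefficients is multiplicative. The sum of the two kernels is a ring, being the preimage of $\rho(H)$. Part (4) consists of \eqref{eq:sq}, \eqref{eq:rho} and \eqref{eq:pontchow}, with the terms $j$ and $2i-j$ of the last formula collected.

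For part (2), let $Q=\mathbb{F}_2[\cb_1^2,\dots,\cb_n^2]$. The derivation $D$ is $Q$-linear and kills $1$ and $u\cb_n$. A monomial in the generators of $S$ lies in $Q+Qu\cb_n$ unless it has the form $y_ks$ with $s\in S$, and then it equals $D(x_ks)$. So Lemma~\ref{lem:koszul} gives
\[
\ker\beta=Q+Qu\cb_n+DA.
\]
The elements $u^\epsilon\cb_M$ span $A$ over $Q$, and by \eqref{eq:wu} the element $D(u^\epsilon\cb_M)$ is $u^\epsilon$ times the reduction of $s_M^\epsilon$. Passing to preimages in the Chow ring adds the generators $2c_M$, which proves (2).

It remains to prove part (3). We claim that
\[
P_i\mapsto p_{2i},\qquad X_n\mapsto e_n,\qquad B_K\mapsto\beta(x_K)
\]
defines an isomorphism $\theta\colon R\to H$.

\smallskip
\emph{The relations hold.} Relation (a) follows from \eqref{eq:linear} and $\rho(\IF)=0$. If $n$ is odd, then $e_n$ vanishes in $N_n$ by Lemma~\ref{lem:scalar}, so $e_n=\beta(a)$ for some $a\in A$. Then $Da=u\cb_n=D(u\cb_{n-1})$, and Lemma~\ref{lem:koszul} gives $e_n=\beta(u\cb_{n-1})=\beta(x_{\{0,m\}})$. This is (b). For (c), formula \eqref{eq:linear} gives $\beta(x_K)\beta(x_L)=\beta(Dx_K\cdot x_L)$, and by \eqref{eq:koszul}
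\begin{equation}\label{eq:product}
Dx_K\cdot x_L=\sum_{k\in K}y_k\;x_{(K\setminus\{k\})\cap L}^2\;x_{(K\setminus\{k\})\triangle L}.
\end{equation}
Since $y_k=\rho(\beta(x_k))$ and $x_k^2=\rho(p_{2k})$ for $0\leq k\leq m$, a second application of \eqref{eq:linear} yields (c). Thus $\theta$ is well defined.

\smallskip
\emph{The map $\theta$ is bijective.} Let $T\subseteq R$ be the ideal generated by the $B_K$. It is killed by $\IF$, hence by $2$. It is therefore an $S$-module on which $x_i^2$, $y_k$ and $z$ act as $P_i$, $B_{\{k\}}$ and $X_n$. Define an $S$-linear map
\[
b\colon A\to T,\qquad b(x_K)=B_K.
\]
By \eqref{eq:linear} we have $\theta b=\beta$. By \eqref{eq:product}, relation (c) says precisely that
\begin{equation}\label{eq:b}
B_K\cdot b(x_L)=b(Dx_K\cdot x_L).
\end{equation}

It follows that $b(A)$ is stable under multiplication by each $B_K$. It is stable under the $P_i$ and $X_n$ by $S$-linearity and (b), and under $\WF$, which acts through $\WF/\IF=\mathbb{F}_2$. So $b(A)$ is an ideal, and $b(A)=T$.

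Next, $b(1)=B_\emptyset=0$ gives $b(S)=0$, and \eqref{eq:b} with $L=\emptyset$ gives $b(DA)=0$. By Lemma~\ref{lem:koszul}, $b$ vanishes on $\ker\beta$. Since $\theta b=\beta$ and $b$ is onto, $\theta$ maps $T$ bijectively onto $\beta(A)$.

Finally, $R/T$ is the polynomial $\WF$-algebra on $P_1,\dots,P_m$, together with $X_n$ if $n$ is even. By \eqref{eq:exact} and Proposition~\ref{prop:witt}, $\theta$ maps it bijectively onto $H/\beta(A)=N_n$. Hence $\theta$ is an isomorphism. \qed

\end{document}
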